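\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The isosceles problem for every angular momentum]{Symbolic dynamics in the restricted elliptic isosceles three body problem for every angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the restricted elliptic isosceles three body problem (REI3BP) a massless body moves in the symmetry plane of two equal masses which oscillate along a line. Its angular momentum $G$ is constant. Oscillatory motions were known to exist for large $|G|$ and for almost every $G$.

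We prove that for every $G\in\R$ the REI3BP has a Smale horseshoe with infinitely many symbols and realizes all combinations of past and future final motions. The main step is to show that the stable and unstable manifolds of infinity never coincide. For $G\ne0$, coincidence would produce a family of complex solutions which can be continued up to a triple collision, where the energy balance fails. No small parameter and no computer assistance are used.
\end{abstract}

\maketitle

\section{Introduction}

In a restricted three body problem two massive bodies, the primaries, follow a Keplerian orbit and attract a third body of zero mass. In the restricted elliptic isosceles three body problem (REI3BP) both primaries have mass $1/2$ and are located at $(0,0,\pm z(t))$, where
\[
z(t)=\frac{1-\cos E}{2},\qquad t=E-\sin E .
\]
They collide at the times $t\in2\pi\Z$. We write $m=z^2$, an even $2\pi$-periodic function with $0\le m\le1$ and $\dot m=\frac12\sin E$. The position $q\in\R^2$ of the third body in the horizontal plane satisfies
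\begin{equation}\label{eq:cart}
\ddot q=-\frac{q}{D^3},\qquad D=\sqrt{|q|^2+m(t)} .
\end{equation}
The angular momentum $G=q\wedge\dot q$ is conserved. The radius $r=|q|$ solves
\begin{equation}\label{eq:r}
\ddot r=f(r,t):=\frac{G^2}{r^3}-\frac{r}{D^3},
\end{equation}
and, with $y=\dot r$, the Hamiltonian of this equation satisfies
\begin{equation}\label{eq:H}
H=\frac{y^2}{2}+\frac{G^2}{2r^2}-\frac1D,\qquad \dot H=\frac{\dot m}{2D^3}.
\end{equation}

According to Chazy \cite{Chazy}, a complete solution has one of four final motions as $t\to\pm\infty$:
\begin{itemize}
\item $H^\pm$ (hyperbolic): $r\to\infty$ and $|\dot r|$ has a positive limit.
\item $P^\pm$ (parabolic): $r\to\infty$ and $\dot r\to0$.
\item $B^\pm$ (bounded): $\limsup r<\infty$.
\item $OS^\pm$ (oscillatory): $\limsup r=\infty$ and $\liminf r<\infty$.
\end{itemize}
The first oscillatory motions are due to Sitnikov \cite{Sit}. Alekseev \cite{Ale} and Moser \cite{Mos} explained them by symbolic dynamics near orbits homoclinic to infinity. The hard part of this approach is to prove that the invariant manifolds of infinity split. This is usually done close to an integrable limit \cite{LS,GMS,GMPS}, or with a computer for given parameters \cite{CGMSZ}. For the size of the oscillatory set in related models see \cite{GK,GMP}.

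For the REI3BP, symbolic dynamics was studied in \cite{BDV} with the help of numerical computations. Guardia, Paradela, Seara and Vidal \cite[Theorems 1.1 and 1.2]{GPSV} proved that there is $G^*$ such that, for $|G|>G^*$, the return map $\psi$ defined below has an invariant set on which it is conjugate to the shift on $\N^\Z$, and all combinations of final motions occur. Paradela and Terracini \cite{PT} obtained all combinations of final motions for \emph{almost every} $G$, by a minimax argument which also gives multibump solutions and positive entropy. To our knowledge this is the widest range obtained so far. Their method does not decide the question for a given value of $G$, and it gives shadowing rather than a conjugacy. Here we treat every $G$.

Put $w=r^2$. A \emph{pericenter} is a state with $\dot w=0<\ddot w$. For fixed $G$ the pericenters, modulo rotations, form a section $\varSigma$ with coordinates $(|\dot q|,t)\in\R_+\times\T$, where $\T=\R/2\pi\Z$. If $G\neq0$ this is the section $\{y=0,\ \dot y>0\}$ of \cite{GPSV}. If $G=0$ it consists of the passages through the origin. Let $\psi$ be the first return map to $\varSigma$. The \emph{itinerary} of a solution with consecutive pericenter times $t_n$ is the sequence of the numbers $a_n$ of collisions of the primaries in $(t_{n-1},t_n)$.

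\begin{thm}\label{thm:main}
Let $G\in\R$.
\begin{itemize}
\item[(i)] There is a $\psi^2$-invariant set $S\subset\varSigma$ on which $\psi^2$ is topologically conjugate to the shift on $\N^\Z$.
\item[(ii)] There is $N$ such that every sequence $(a_n)_{n\in\Z}$ of integers $a_n\ge N$ is the itinerary of a solution.
\item[(iii)] If $G$ lies outside a certain finite subset of $\R\setminus\{0\}$, then (i) holds with $\psi$ in place of $\psi^2$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:final}
For every $G\in\R$, every $F^-\in\{H^-,P^-,B^-,OS^-\}$ and every $F^+\in\{H^+,P^+,B^+,OS^+\}$, there is a solution with angular momentum $G$ in $F^-\cap F^+$. In particular, oscillatory motions exist for every $G$.
\end{thm}

The solutions we construct have no triple collision, even when $G=0$. We do not prove that the finite set in (iii) is empty. The theorem of \cite{GPSV} is used only to see that this set is bounded.

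The splitting is exponentially small for large $|G|$, and there is no integrable approximation for moderate $G$. We therefore do not estimate it. We assume that the manifolds coincide and continue the resulting family of homoclinic orbits to complex initial conditions, keeping time real. A maximum principle confines these solutions to the sector $0<\arg r<\pi/4$, and in this sector $(\im r^3)^{1/3}$ is a concave function of time. These two facts force the family to reach a triple collision, where the imaginary part of the energy balance diverges.

The idea of excluding a separatrix connection by complex continuation goes back to Ushiki's theorem for entire maps \cite{Ush}, which does not apply here. That an analytic tangency of finite odd order creates transverse homoclinic points is an idea of Conley, see \cite{Con,CR,BW}. We give a version for the degenerate orbit at infinity, using a contraction on sequences in the spirit of \cite{AA}.

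The paper is organized as follows. Section \ref{sec:desc} reduces the theorems to a statement on the splitting and a statement on symbolic dynamics. Section \ref{sec:graphs} constructs the invariant manifolds and a symmetric homoclinic orbit. Section \ref{sec:complex} contains the complex continuation. Section \ref{sec:trans} deals with $G=0$ and with transversality. The horseshoe is built in Section \ref{sec:horse}.

\section{Description of the proof of Theorems \ref{thm:main} and \ref{thm:final}}\label{sec:desc}

Let $\mathcal W^s_\infty$ and $\mathcal W^u_\infty$ be the sets of states $(r,y,t)$ whose solutions are in $P^+$ and in $P^-$ respectively. The symmetry $(r,y,t)\mapsto(r,-y,-t)$ exchanges them. At each fixed time they are analytic curves, and solutions lying in both are called homoclinic.

\begin{thm}\label{thm:split}
For every $G\in\R$ there is a homoclinic solution, with $r(2\pi-t)=r(t)$ and $\ddot w>0$ for all $t$, along which $\mathcal W^s_\infty$ and $\mathcal W^u_\infty$ intersect with finite odd multiplicity $k$. There is a locally finite set $\mathcal E\subset\R$, not containing $0$, such that for $G\notin\mathcal E$ this solution can be chosen with $k=1$.
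\end{thm}

\subsection{Symbolic dynamics and oscillatory orbits}
Let $\sigma$ be the shift $(\sigma a)_n=a_{n+1}$. Spaces of sequences carry the product topology.

\begin{thm}\label{thm:symb}
Fix $G$ and a solution as in Theorem \ref{thm:split}. There are integers $N<N'$ with the following properties.
\begin{itemize}
\item[(i)] Every finite, half infinite or doubly infinite sequence of integers $a_n\ge N$ is the itinerary of a solution. At each end where the sequence stops, the solution can be required to be parabolic, or to be hyperbolic. Its pericenters lie in a fixed bounded region. The maximum of $r$ on $[t_{n-1},t_n]$ is bounded in terms of $a_n$ and tends to infinity with $a_n$.
\item[(ii)] Let $A$ be the set of sequences with $a_{2n}=N$ and $a_{2n+1}\ge N'$ for all $n\in\Z$. There is a homeomorphism $\chi$ from $A$ onto a subset of $\varSigma$ with $\psi^2\chi=\chi\sigma^2$. If $k=1$, one can instead take all sequences with $a_n\ge N$, and then $\psi\chi=\chi\sigma$.
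\item[(iii)] There is a transverse homoclinic solution with two pericenters.
\end{itemize}
\end{thm}

Items (i) and (ii) of Theorem \ref{thm:main} follow at once, because $\sigma^2|_A$ is a full shift on countably many symbols. The conclusion of item (iii) holds for $G\notin\mathcal E$ by Theorems \ref{thm:split} and \ref{thm:symb}, and for $|G|>G^*$ by \cite[Theorem 1.1]{GPSV}. Only finitely many values remain.

For Theorem \ref{thm:final} we choose the two ends of the itinerary independently. A constant tail gives a bounded motion, a tail tending to infinity gives an oscillatory motion, and an end where the sequence stops gives a parabolic or a hyperbolic motion.

\section{The invariant manifolds as graphs}\label{sec:graphs}

From now on $C$ denotes positive constants, and subscripts of $f$ denote partial derivatives. For complex $r$ with $\re r>0$ we take $D$ to be the principal square root of $r^2+m$. Then $f$ is holomorphic in $r$ and continuous in the real variable $t$, so solutions depend analytically on initial conditions and on $G$.

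\subsection{The invariant manifolds close to infinity}
The existence of these manifolds is due to McGehee \cite{McG}. We need the following complex parametrization. Let $c=(9/2)^{1/3}$.

\begin{lem}\label{lem:param}
For $G$ in a bounded set and $V$ large, there is a family of solutions $r(t;\tau)$ of \eqref{eq:r}, with $\tau\in\C$, defined when $v=t-\tau$ belongs to $\mathcal V=\{\re v\ge0,\ |v|\ge V\}$, such that
\begin{equation}\label{eq:asym}
r=cv^{2/3}-\tfrac12G^2+\OO(|v|^{-2/3}),\qquad \dot r=\tfrac23cv^{-1/3}+\OO(|v|^{-5/3}).
\end{equation}
It is holomorphic in $(\tau,G)$, real when they are real, and $r(t+2\pi;\tau+2\pi)=r(t;\tau)$. The function $J=-\partial_\tau r$ solves $\ddot J=f_rJ$ and, as $v\to\infty$ with $|\arg v|\le\pi/4$,
\begin{equation}\label{eq:J}
J=\tfrac23cv^{-1/3}(1+o(1)),\qquad \dot J=\OO(|v|^{-4/3}).
\end{equation}
\end{lem}

\begin{proof}
Put $r=cv^{2/3}-G^2/2+\xi$. Since $f=-r^{-2}+G^2r^{-3}+\OO(r^{-4})$, the equation becomes $\ddot\xi-\frac49v^{-2}\xi=\mathcal N(\xi,v,t)$, where $\mathcal N$ and $\partial_\xi\mathcal N$ are $\OO(|v|^{-8/3})$ for $|\xi|\le1$. The homogeneous equation has the solutions $v^{4/3}$ and $v^{-1/3}$, so it suffices to solve
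\[
\xi(v,t)=\frac35\int_0^\infty\left(\frac{(v+u)^{4/3}}{v^{1/3}}-\frac{v^{4/3}}{(v+u)^{1/3}}\right)\mathcal N\big(\xi(v+u,t+u),v+u,t+u\big)\,du .
\]
We work in the unit ball of the bounded continuous functions on $\mathcal V\times\T$ which are holomorphic in $(v,G)$. As $|v+u|^2\ge|v|^2+u^2$, the right hand side is $\OO(|v|^{-2/3})$ and has Lipschitz constant $\OO(V^{-2/3})$. Hence there is a unique fixed point. Differentiating the kernel gives $\frac{d}{dt}\xi(t-\tau,t)=\OO(|v|^{-5/3})$. Cauchy estimates give \eqref{eq:J}.
\end{proof}

Fix $R$ so large that
\begin{equation}\label{eq:outer}
f\le-\frac1{2r^2},\qquad f_r>0,\qquad |f_{rr}|\le Cr^{-4}\qquad\text{for real } r\ge R .
\end{equation}
In this region solutions are concave, and the difference $\xi$ of two solutions satisfies $\ddot\xi=\kappa(t)\xi$ with $\kappa>0$. By \eqref{eq:J}, after enlarging $R$, for each $x\ge R$ the family contains an increasing real solution $r_x$ on $[\pi,\infty)$ with $r_x(\pi)=x$. Along it $J>0$, and $Y(x)=\dot r_x(\pi)$ is analytic in $(x,G)$.

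\begin{lem}\label{lem:sides}
Consider the solution with $r(\pi)=x\ge R$ and $\dot r(\pi)=Y(x)-p$. If $p=0$ it is increasing and parabolic. If $p<0$ it is increasing and hyperbolic. If $p>0$ it enters $\{r<R\}$ at a later time.
\end{lem}

\begin{proof}
Let $\xi=r-r_x$. As long as $r\ge R$, the equation $\ddot\xi=\kappa\xi$ gives $\dot\xi\ge-p$ if $p<0$, and $\dot\xi\le-p$ if $p>0$. Since $\dot r_x>0$ and $r_x=o(t)$, the claims follow.
\end{proof}

Thus, at the times $\pi+2\pi\Z$, the local stable and unstable manifolds are the graphs $y=Y(r)$ and $y=-Y(r)$.

\subsection{A symmetric homoclinic solution}\label{sec:sym}
For $(G,s)\in\R\times\R_+$ consider the solution of \eqref{eq:cart} with
\[
q(\pi)=(G/s,0),\qquad \dot q(\pi)=(0,s).
\]
It has angular momentum $G$ and satisfies $r(2\pi-t)=r(t)$. Let $\mathcal M$ be the set of $(G,s)$ for which $r$ is defined, nondecreasing and unbounded on $[\pi,\infty)$.

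\begin{lem}\label{lem:convex}
The set $\mathcal M$ is closed. Its solutions satisfy, for all $t\ge\pi$, $\ddot w>0$ and
\begin{equation}\label{eq:speed}
|\dot q|^2\ge2(r^2+1)^{-1/2}.
\end{equation}
\end{lem}

\begin{proof}
The derivative of $|\dot q|^2/2-(r^2+1)^{-1/2}$ is $r\dot r\big((r^2+1)^{-3/2}-D^{-3}\big)\le0$, and its limit is nonnegative. This gives \eqref{eq:speed}.

Now assume only \eqref{eq:speed}, and recall that $\ddot w/2=|\dot q|^2-r^2/D^3$. If $w>1/3$, then $|\dot q|^2>1/r\ge r^2/D^3$, so $\ddot w>0$. If $w\le1/3$ and $t\in[\pi,\pi+1]$, then $z\ge1/2$. Hence $r^2/D^3\le2/(3\sqrt3z)<0.77$, while $|\dot q|^2\ge\sqrt3$, so $\ddot w>1.9$. It follows that $w(\pi+1)>1/3$, and then that $\ddot w>0$ for all $t\ge\pi$. So \eqref{eq:speed} characterizes $\mathcal M$. It also implies $D\ge1/2$, and therefore it passes to limits.
\end{proof}

Given a point of $\mathcal M$, choose $t_+\in\pi+2\pi\N$ with $r(t_+)>R$. In a neighbourhood of that point define the analytic function
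\[
\Lambda(G,s)=Y(r(t_+))-\dot r(t_+).
\]
The inequality $\ddot w>0$ persists on $[\pi,t_+]$. By Lemma \ref{lem:sides}, locally $\mathcal M=\{\Lambda\le0\}$. The set $\mathcal H\subset\mathcal M$ of hyperbolic solutions is locally $\{\Lambda<0\}$, and the set $\mathcal Z=\mathcal M\setminus\mathcal H$ of homoclinic solutions is locally $\{\Lambda=0\}$.

Let $G$ be bounded. Small values of $s$ are not in $\mathcal M$, because \eqref{eq:speed} at $t=\pi$ gives $s^2(G^2+s^2)\ge4$. Large values of $s$ are in $\mathcal H$. Indeed, $|\ddot q|\le4$ on $[\pi,\pi+1]$, so $\ddot w>0$ there and both $r(\pi+1)$ and $\dot r(\pi+1)$ equal $s+\OO(1)$. Afterwards $\dot r^2/2-1/r$ does not decrease, since $\ddot r\ge-r^{-2}$. We conclude that
\begin{equation}\label{eq:proper}
\mathcal Z\cap\{|G|\le G_0\}\ \text{ is compact for every } G_0 .
\end{equation}
Moreover, $s_*(G)=\inf\{s:(G,s)\in\mathcal H\}$ gives a point of $\mathcal Z$. The function $\Lambda(G,\cdot)$ is nonnegative to the left of $s_*$ and takes negative values arbitrarily close to $s_*$. So it has a zero of odd order at $s_*$.

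\subsection{The difference between the manifolds}\label{sec:global}
Fix a point of $\mathcal Z$. Put $t_-=2\pi-t_+$ and $x_*=r(t_\pm)$. For $(x,p)$ near $(x_*,0)$, follow the solution of \eqref{eq:cart} with $(r,y)=(x,-Y(x)+p)$ at time $t_-$. Write its state at time $t_+$ as $(r,y)=(x',Y(x')-p')$. This defines an analytic local diffeomorphism
\[
\Phi=(\Phi_1,\Phi_2):(x,p)\mapsto(x',p'),\qquad \Phi(x_*,0)=(x_*,0).
\]
It depends analytically on $G$, also at $G=0$, since the solution is far from the origin at the times $t_\pm$ and $D>0$ in between. The multiplicity $k$ of the intersection is the order of the zero at $x_*$ of
\[
M(x)=\Phi_2(x,0).
\]

\begin{lem}\label{lem:odd}
If $G\neq0$ and $s=s_*(G)$, then either $k$ is odd or $M\equiv0$.
\end{lem}

\begin{proof}
At time $\pi$ the branch of $\mathcal W^s_\infty$ is a regular analytic curve. It meets $\{y=0\}$ with odd multiplicity, because $\Lambda(G,\cdot)$ has a zero of odd order. The branch of $\mathcal W^u_\infty$ is its mirror image. If that multiplicity is one, the two curves are $r=g(y)$ and $r=g(-y)$, and $g(y)-g(-y)$ is odd. Otherwise they are $y=\pm g(r)$, where $g$ has a zero of odd order.
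\end{proof}

\section{The invariant manifolds in complex domains}\label{sec:complex}

\begin{prop}\label{prop:nocoin}
If $G\ne0$, then $M\not\equiv0$.
\end{prop}

Throughout this section $G\neq0$, and we assume for a contradiction that $M\equiv0$.

\subsection{The real family of homoclinic solutions}
Real solutions of \eqref{eq:r} exist for all time. Indeed, \eqref{eq:H} gives $r^{-2}\le C(1+|H|)$ and $|\dot H|\le|\dot z|\,r^{-2}$. Since $\dot z$ is locally integrable, Gronwall's lemma applies. Therefore
\[
\gamma(\tau)=(r_0(\tau),y_0(\tau))=(r(0;\tau),\dot r(0;\tau))
\]
is defined for all real $\tau$. By \eqref{eq:J} it is an injective analytic immersion.

\begin{lem}\label{lem:real}
There is exactly one $\tau_0\in\R$ with $y_0(\tau_0)=0$. Near $\tau_0$, $y_0$ is a local coordinate and $r_0$ is an even real analytic function of $y_0$. Moreover, $\dot J(0;\tau_0)>0$, and $J(t;\tau_0)>0$ for $t>0$.
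\end{lem}

\begin{proof}
Let $\bar\gamma=(r_0,-y_0)$, which parametrizes the unstable curve. Since $M\equiv0$, we have $\bar\gamma=\gamma\circ j$ on some interval, with $j$ analytic and strictly monotone. Take this interval maximal, and suppose that it has a finite endpoint $\tau_1$. If $j$ has a finite limit at $\tau_1$, then two regular analytic arcs agree on one side of a point. They agree on both sides, and $j$ extends. If the limit is infinite, then $\gamma(\tau)\to\bar\gamma(\tau_1)$ as $\tau\to+\infty$ or as $\tau\to-\infty$. The time $2\pi$ map sends $\gamma(\tau)$ to $\gamma(\tau-2\pi)$, so it fixes $\bar\gamma(\tau_1)$. This is impossible, as the solution through that point is unbounded. Hence $j$ is defined on $\R$, and
\begin{equation}\label{eq:j}
r(-t;\tau)=r(t;j(\tau)),\qquad j\circ j=\mathrm{Id},\qquad j(\tau+2\pi)=j(\tau)-2\pi .
\end{equation}
So $j$ is decreasing, has a unique fixed point $\tau_0$, and $j'(\tau_0)=-1$. The zeros of $y_0$ are the fixed points of $j$. From $r_0\circ j=r_0$ we get $r_0'(\tau_0)=0$, hence $y_0'(\tau_0)\neq0$. Together with $y_0\circ j=-y_0$, this proves the first two claims.

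Let $\vartheta(t,\tau)$ be the continuous argument of $J+i\dot J$ on $\R^2$ which tends to $0$ as $t-\tau\to+\infty$. By \eqref{eq:j}, $J(t;\tau)=j'(\tau)J(-t;j(\tau))$, and $\tau+j(\tau)$ is bounded. So \eqref{eq:J} shows that $\vartheta\to\nu\pi$ as $t-\tau\to-\infty$, for an odd integer $\nu$. At each zero of $J$ we have $\partial_t\vartheta=-1$. Hence $\nu>0$, and $J(\cdot;\tau)$ has exactly $\nu$ zeros.

On the other hand, $\nu\pi$ is the total turning of the tangent $\gamma'=-(J,\dot J)|_{t=0}$. The simple curve $\gamma$ arrives from $r=\infty$ in $\{y>0\}$ and returns there in $\{y<0\}$, with slopes tending to zero. Close it with a distant vertical segment, which adds two left turns of angle close to $\pi/2$. The theorem of turning tangents gives $\nu\pi+\pi=\pm2\pi$, so $\nu=1$. Finally, $J(\cdot;\tau_0)$ is odd, so its only zero is $t=0$. It is positive for large $t$, and the last claim follows.
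\end{proof}

\subsection{Solutions in a sector}
For a complex solution write $r=e^{\varrho+i\theta}$ and $F=f/r=G^2r^{-4}-D^{-3}$. Then \eqref{eq:r} reads
\begin{equation}\label{eq:polar}
\ddot\varrho=\re F-\dot\varrho^2+\dot\theta^2,\qquad \ddot\theta=\im F-2\dot\varrho\dot\theta .
\end{equation}
If $0\le\theta\le\pi/4$, then $w$ lies in the closed first quadrant, and therefore
\begin{equation}\label{eq:D}
0\le\arg D\le\theta,\qquad |D|\ge\max(|r|,z).
\end{equation}

\begin{lem}\label{lem:max}
A nonreal solution with $0\le\theta\le\pi/4$ on $(0,\infty)$ satisfies $0<\theta<\pi/4$ there.
\end{lem}

\begin{proof}
At an interior point where $\theta\in\{0,\pi/4\}$ we have $\dot\theta=0$. If $\theta=0$, then $r$ and $\dot r$ are real, so the solution is real. If $\theta=\pi/4$, then $r^{-4}$ is real and $0<\arg D\le\pi/4$. Hence $\ddot\theta=|D|^{-3}\sin(3\arg D)>0$, which is impossible at a maximum.
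\end{proof}

\begin{lem}\label{lem:concave}
If $0<\theta<\pi/4$ on $(0,\infty)$, then $(\im r^3)^{1/3}$ is concave. For $0<t\le T$,
\begin{equation}\label{eq:apriori}
|r(t)|\ge\frac tT\big(\im r(T)^3\big)^{1/3},\qquad \int_t^\infty\frac{G^2}{|r(u)|^4}\,du\le\frac3t .
\end{equation}
\end{lem}

\begin{proof}
Let $U=\frac{d}{dt}\log\im r^3=3(\dot\varrho+\dot\theta\cot3\theta)$. By \eqref{eq:polar},
\[
\dot U=-\frac{U^2}{3}-\frac{6\dot\theta^2}{\sin^23\theta}+\frac{3\im(e^{3i\theta}F)}{\sin3\theta}.
\]
By \eqref{eq:D},
\[
\im(e^{3i\theta}F)=-\frac{G^2\sin\theta}{|r|^4}-\frac{\sin(3\theta-3\arg D)}{|D|^3}\le-\frac{G^2\sin\theta}{|r|^4}.
\]
Since $3\sin\theta\ge\sin3\theta$, we obtain
\begin{equation}\label{eq:ric}
\dot U\le-\frac{U^2}{3}-\frac{G^2}{|r|^4}.
\end{equation}
The function $h=(\im r^3)^{1/3}$ satisfies $\ddot h=\frac13h(\dot U+U^2/3)\le0$. Being positive and concave on $(0,\infty)$, it is nondecreasing, and $h(t)/t$ is nonincreasing. This gives the first inequality, because $|r|\ge h$. It also gives $0\le U\le3/t$. Integrating \eqref{eq:ric} yields the second inequality.
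\end{proof}

\subsection{Analytic continuation of the symmetric solution}
Let $\Omega$ be the set of $\tau\in\C$ for which $r(\cdot;\tau)$ extends to a solution on $[0,\infty)$ with $\re r>0$. It is open and contains $\R$, and $\gamma$ is a holomorphic immersion on it. Let $Z$ be the set of nonisolated points of
\[
\{\tau\in\Omega:\ r_0(\tau)\in\R,\ y_0(\tau)\in i\R\}.
\]
The set $Z$ is closed in $\Omega$ and is a one dimensional manifold. Indeed, near one of its points either $r_0$ or $y_0$ is a local coordinate, say $r_0$. Then $\re y_0$ is an analytic function of real $r_0$ whose zeros accumulate, so it vanishes, and $Z$ is locally $\{r_0\in\R\}$. The other case is the same. By Lemma \ref{lem:real}, $Z\cap\R=\{\tau_0\}$, and near $\tau_0$ the set $Z$ is the arc $\{y_0\in i\R\}$, which is perpendicular to $\R$. Define
\[
\mathcal K=\{\tau\in Z:\ \im\tau<0\ \text{ and }\ 0<\theta(t;\tau)<\pi/4\ \text{ for all } t>0\}.
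\]

We shall prove that $\mathcal K\cup\{\tau_0\}$ is a compact one dimensional manifold with exactly one boundary point. No such manifold exists, so this proves Proposition \ref{prop:nocoin}. Write $\tau=\alpha-i\eta$.

\begin{lem}\label{lem:open}
$\mathcal K\cup\{\tau_0\}$ is a one dimensional manifold with boundary $\{\tau_0\}$.
\end{lem}

\begin{proof}
When $t$ is large, or $\eta$ is small, we have
\begin{equation}\label{eq:imr}
\im r(t;\tau)=\int_0^\eta\re J(t;\alpha-i\eta')\,d\eta',
\end{equation}
and likewise for $\dot r$ and $\dot J$. By \eqref{eq:asym} and \eqref{eq:J}, for $\tau$ in a bounded subset of $\{\eta>0\}$ there is a common $T$ such that $0<\theta<\pi/4$ for $t\ge T$.

Let $\tau\in\mathcal K$. The solution is not real, so $y_0\neq0$ and $\dot\theta(0)=\im y_0/r_0>0$. Since $\theta(0)=0$ on $Z$, the inequalities $0<\theta<\pi/4$ persist on $(0,T]$ for nearby points of $Z$. So $\mathcal K$ is open in $Z$.

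Now let $\tau\in Z$ be close to $\tau_0$, with $\eta>0$. Then $\theta$ is uniformly small. By Lemma \ref{lem:real} and \eqref{eq:imr}, there is a fixed $\varepsilon>0$ such that $\im\dot r>0$ on $[0,\varepsilon]$ and $\im r>0$ on $[\varepsilon,T]$. As $\im r(0)=0$, we get $\tau\in\mathcal K$.
\end{proof}

\begin{lem}\label{lem:bounded}
$\mathcal K$ is bounded.
\end{lem}

\begin{proof}
Let $\tau\in\mathcal K$, and take $V$ large in Lemma \ref{lem:param}. Suppose that $\alpha\le0$ and $|\tau|\ge V$. Then \eqref{eq:asym} applies at $t=0$ and gives $y_0\neq0$ and $|\arg y_0|<\pi/4$, contrary to $y_0\in i\R$. Suppose that $\alpha>0$ and $\eta\ge V$. At $t=\alpha$ we have $v=i\eta$, so $\theta$ is close to $\pi/3$, contrary to $\theta<\pi/4$. Finally, suppose that $\alpha>0$ and $\eta<V$. Then $|r|\le C$ on $[\alpha+V,\alpha+V+1]$, with $C$ independent of $\tau$. The second inequality in \eqref{eq:apriori} gives $G^2C^{-4}\le3/(\alpha+V)$, which bounds $\alpha$.
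\end{proof}

\begin{lem}\label{lem:closed}
$\mathcal K\cup\{\tau_0\}$ is closed in $\C$.
\end{lem}

\begin{proof}
Let $\tau_n\in\mathcal K$ converge to $\tau_*$. It suffices to prove that $\tau_*\in\Omega$. Then $\tau_*\in Z$, and either $\tau_*=\tau_0$, or $\im\tau_*<0$ and $\tau_*\in\mathcal K$ by Lemma \ref{lem:max}. Since $\R\subset\Omega$, we may assume that $\im\tau_*<0$. The subscript $n$ will refer to the solution $r(\cdot;\tau_n)$.

For large $T\ge\pi$ we have $\im r(T;\tau_*)^3>0$. By \eqref{eq:apriori}, $|r_n(t)|\ge t/C$ on $(0,T]$. So $r(\cdot;\tau_*)$ extends to $(0,T]$, with $0\le\theta\le\pi/4$, and is the $C^1$ limit of $r_n$ on compact subsets.

From \eqref{eq:r} and \eqref{eq:H} one gets
\begin{equation}\label{eq:w}
\ddot w=4H+\frac4D-\frac{2w}{D^3},\qquad \dot w^2+4G^2=8w\Big(H+\frac1D\Big).
\end{equation}
On $(0,\pi]$ we have $\dot m\ge0$, so by \eqref{eq:D}
\[
|H_n(t)|\le|H_n(\pi)|+\int_t^\pi\frac{\dot m}{2m^{3/2}}\,du\le C+\frac1{z(t)}\le Ct^{-2/3}.
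\]
Hence $|\ddot w_n|\le Ct^{-2/3}$. This bound is integrable, so $w_n$ converges in $C^1([0,\pi])$ to $w=r(\cdot;\tau_*)^2$. If $w(0)\ne0$, then $\tau_*\in\Omega$ and we are done.

Suppose that $w(0)=0$, which is a triple collision. Then $w=\OO(t)$, and \eqref{eq:w} gives $\dot w^2+4G^2=\OO(t^{1/3})$. As $\im w\ge0$, we get $\dot w(0)=2i|G|$. Since $m=\OO(t^{4/3})$, it follows that $D^2=2i|G|t\,(1+o(1))$. Moreover $\dot m\sim\frac12(6t)^{1/3}$. Thus, as $t\to0^+$,
\begin{equation}\label{eq:diverge}
-\dot m\,\im D^{-3}\sim C\,t^{1/3-3/2}=C\,t^{-7/6},\qquad C>0,
\end{equation}
which is not integrable.

However, $H_n(0)$ is real, because $r_0(\tau_n)$ and $y_0(\tau_n)^2$ are real. By \eqref{eq:H},
\[
\int_0^\pi-\dot m\,\im D_n^{-3}\,dt=-2\im H_n(\pi).
\]
The right hand side is bounded, and the integrand is nonnegative by \eqref{eq:D}. Fatou's lemma contradicts \eqref{eq:diverge}.
\end{proof}

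This completes the proof of Proposition \ref{prop:nocoin}. Together with Lemmas \ref{lem:convex} and \ref{lem:odd}, it gives the first assertion of Theorem \ref{thm:split} for $G\neq0$.

\section{Transversality of the symmetric homoclinic solution}\label{sec:trans}

\subsection{Zero angular momentum}\label{sec:zero}

\begin{lem}\label{lem:zero}
The set $\mathcal Z\cap\{G=0\}$ has an odd number of points. At each of them $\partial_s\Lambda\ne0$ and $k=1$.
\end{lem}

\begin{proof}
Fix such a point, and regard $r$, $m$ and $J$ as functions of $u=t-\pi\ge0$. Now $f=-r/D^3$ is regular at $r=0$, and $f_r=(2r^2-m)/D^5$. We have
\[
\frac{d}{du}(J\dot r-\dot Jr)=-\frac{3Jr^3}{D^5},
\]
and $J\dot r-\dot Jr\to0$ at infinity. If $J$ had a last zero $u_1\ge0$, integration would give $-\dot J(u_1)r(u_1)>0$, although $\dot J(u_1)>0$. Hence $J>0$ on $[0,\infty)$.

The variation $\partial_sr$ vanishes at $u=0$, so it is not proportional to $J$. This means that $\partial_s\Lambda\ne0$. Thus, as $s$ grows, membership in $\mathcal M$ changes exactly at the points of $\mathcal Z$. Small values of $s$ are outside $\mathcal M$ and large values are inside, so the number of these points is odd.

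The motion takes place on a line, and the signed position is odd in $u$. Extend $J$ to $\R$ by the variational equation on this line. The stable and unstable directions are given by $J(u)$ and $J(-u)$, so $k=1$ if $\dot J(0)\neq0$. Suppose that $\dot J(0)=0$. Since $\frac{d}{du}(J\ddot r-\dot J\dot r)=Jf_t$ and $\ddot r(0)=0$, we get
\begin{equation}\label{eq:zeroint}
\int_0^\infty Jg\,\dot m\,du=0,\qquad g=\frac{r}{(r^2+m)^{5/2}} .
\end{equation}

By \eqref{eq:speed}, $\dot r^2\ge2/(1+r)$. Also $\dot r^2\le2/r$, because $\dot r^2/2-1/r$ increases to $0$. Hence
\[
(1+3u/\sqrt2)^{2/3}-1\le r\le(9u^2/2)^{1/3}.
\]
In particular, $0.1\le r\le1.5$ on $[0.1,0.8]$, $r\ge0.9$ for $u\ge0.8$, and $r\ge2.8$ for $u\ge\pi$. It follows that $g\ge0.07$ on $[0.1,0.8]$ and $g\le0.02$ for $u\ge\pi$.

The function $2r^2-m$ is negative at $0$, increases on $[0,\pi]$ and is positive afterwards. So $J$ is first concave and then convex. Since $\dot J(0)=0$ and $J\to0$ at infinity, $J$ is decreasing.

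For $u\in[2\pi l,2\pi l+\pi]$ let $u^*=4\pi l+2\pi-u$. Then $m(u^*)=m(u)$ and $\dot m(u^*)=-\dot m(u)\ge0$. So \eqref{eq:zeroint} reads
\[
\sum_{l\ge0}\int_{2\pi l}^{2\pi l+\pi}|\dot m|\,B\,du=0,\qquad B(u)=(Jg)(u)-(Jg)(u^*).
\]
For fixed $m$, $g$ decreases in $r$ when $r\ge1/2$. Hence $B\ge0$ for $u\ge0.8$. With $J_1=J(2\pi-0.1)$, we have $B\ge0.05J_1$ on $[0.1,0.8]$ and $B\ge-0.02J_1$ on $[0,0.1]$. Finally, $|\dot m|$ increases on $[0,0.8]$. The sum is therefore at least $J_1|\dot m(0.1)|(0.035-0.002)>0$, a contradiction.
\end{proof}

\subsection{Continuation in the angular momentum}
We finish the proof of Theorem \ref{thm:split} by a parity argument of the kind used in analytic bifurcation theory \cite{BT}.

The function $\Lambda$ does not vanish identically near any point of $\mathcal Z$. Otherwise, by the identity theorem, the interior of $\mathcal Z$ would be a nonempty, open, closed and proper subset of $\R\times\R_+$. By Puiseux's theorem, near each of its points $\mathcal Z$ is either that point alone or a finite union of branches. Each branch is the image of an open interval by an injective analytic map, and different branches meet only at the point.

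The function $\mu(G,s)=\partial_x\Phi_2(r(t_+),0)$ is analytic near the point, and its zeros on $\mathcal Z$ are the solutions with $k\neq1$. Let $\mathcal Z'$ be the union of all the branches on which $\mu\not\equiv0$. It is a closed subset of $\mathcal Z$. The coordinate $G$ is not constant on such a branch, since a transverse homoclinic solution is isolated among those with the same $G$. So a small punctured neighbourhood of any point meets $\mathcal Z'$ in an even number of arcs. Each of these is a graph over an interval of values of $G$, and $\mu\ne0$ on it.

Let $n(G)$ be the number of points of $\mathcal Z'$ above $G$. By \eqref{eq:proper}, there is a locally finite set $\mathcal E$ outside which $n$ is locally constant and counts only transverse solutions. Across a point of $\mathcal E$, $n$ changes by an even number. By Lemma \ref{lem:zero} and the implicit function theorem, we may take $0\notin\mathcal E$, and $n(0)$ is odd. Hence $n(G)$ is odd, and so nonzero, for every $G\notin\mathcal E$. \qed

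\section{Construction of the horseshoe}\label{sec:horse}

We fix $G$ and a solution as in Theorem \ref{thm:split}, and use the notation of Section \ref{sec:global}.

\subsection{Passage close to infinity}

\begin{lem}\label{lem:pass}
Let $I'\subset(R,\infty)$ be a compact interval. For every large integer $\ell$ and all $x,x'\in I'$, there is a unique solution $r\ge R$ on $[\pi,T]$, $T=\pi+2\pi\ell$, with $r(\pi)=x$ and $r(T)=x'$. It satisfies
\begin{equation}\label{eq:height}
\tfrac1{16}d(t)^2\le r(t)^3\le r_x(t)^3,\qquad d(t)=\min(t-\pi,T-t),
\end{equation}
and
\[
\dot r(\pi)=Y(x)-\delta_\ell(x,x'),\qquad \dot r(T)=-Y(x')+\delta_\ell(x',x).
\]
The function $\delta_\ell$ is smooth and, with $C$ independent of $\ell$,
\begin{equation}\label{eq:delta}
0<\delta_\ell\le C\ell^{-1/3},\qquad |\nabla\delta_\ell|\le C\delta_\ell .
\end{equation}
\end{lem}

\begin{proof}
For large $\ell$ we have $r_x(T)\ge x'+1$. The constant $R$ is a lower solution of the boundary value problem and $r_x$ is an upper solution, so there is a solution between them. Since $f_r>0$, it is unique and depends smoothly on $(x,x')$. The maximum principle shows that $\partial_xr$ and $\partial_{x'}r$ take values in $[0,1]$. The same holds for $\partial_xr_x=J/J(\pi)$, which is convex and tends to $0$. The formula for $\dot r(T)$ follows by reversing time.

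Fix $t$ and let $d=d(t)$. By concavity and positivity, $r\le2r(t)$ on $[t-d,t+d]$. So $-\ddot r\ge1/(8r(t)^2)$ there, by \eqref{eq:outer}. Integrating twice gives $r(t)\ge d^2/(16r(t)^2)$, which proves \eqref{eq:height}.

The difference $\xi=r_x-r$ solves $\ddot\xi=\kappa\xi$, with $\kappa=\int_0^1f_r(r+\lambda\xi,t)\,d\lambda>0$. Let $\varphi$ and $\tilde\varphi$ be the solutions of this linear equation with $\varphi(\pi)=\tilde\varphi(T)=0$ and $\dot\varphi(\pi)=-\dot{\tilde\varphi}(T)=1$. Then
\[
\delta_\ell=\dot\xi(\pi)=\frac{r_x(T)-x'}{\varphi(T)} .
\]
Since $\varphi(T)\ge2\pi\ell$, the first bound in \eqref{eq:delta} follows.

Let $\partial$ denote $\partial_x$ or $\partial_{x'}$. The logarithmic derivative of the numerator is bounded by $1$. For the denominator, variation of constants and the constancy of the Wronskian give
\[
\partial\log\varphi(T)=\int_\pi^T\frac{\varphi\tilde\varphi}{\varphi(T)}\,\partial\kappa\,dt,\qquad
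\frac{\varphi\tilde\varphi}{\varphi(T)}=\Big(\frac{\dot\varphi}{\varphi}-\frac{\dot{\tilde\varphi}}{\tilde\varphi}\Big)^{-1}\le d(t).
\]
The last inequality holds because $\varphi$ and $\tilde\varphi$ are convex. By \eqref{eq:outer} and \eqref{eq:height}, $|\partial\kappa|\le Cr^{-4}\le C(1+d)^{-8/3}$. So the integral is bounded independently of $\ell$.
\end{proof}

\subsection{Solutions with a given itinerary}
Since $k$ is odd, we can choose a small compact interval $I$ centered at $x_*$ such that $M$ has opposite signs at its endpoints and $M'\neq0$ on $I\setminus\{x_*\}$. Taking $I$ and then $\varepsilon>0$ small enough, the following hold for $x\in I$ and $|p|,|p'|\le\varepsilon$.
\begin{itemize}
\item The solution defining $\Phi(x,p)$ has $\ddot w>0$ on $[t_-,t_+]$. It has exactly one pericenter there, at a time in $(\pi-1,\pi+1)$.
\item $\Phi_1(x,p)$ belongs to a fixed compact interval $I'\subset(R,\infty)$ containing $I$.
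\item At the endpoints of $I$, $\Phi_2(x,p)-p'$ has the sign of $M(x)$.
\item If $k\ge3$, then $\Phi_2(x,p)=M(x)+pQ(x,p)$ with $C^{-1}\le|Q|\le C$.
\end{itemize}
The last item holds because $D\Phi$ is invertible and $M'(x_*)=0$.

Write $t_+-t_-=2\pi\ell_0$ and $\delta^a=\delta_{a-\ell_0}$. Take $N$ so large that Lemma \ref{lem:pass} applies and $\delta^a\le\varepsilon$ for all $a\ge N$. Given integers $a_n\ge N$, we look for $(x_n,x_n')\in I\times I'$ such that
\begin{equation}\label{eq:glue}
\Phi(x_n,p_n)=(x_n',p_n'),\qquad p_n=\delta^{a_n}(x_n,x_{n-1}'),\qquad p_n'=\delta^{a_{n+1}}(x_n',x_{n+1}).
\end{equation}
If there is a first pericenter, we set the corresponding $p_n$ equal to $0$ or $-\varepsilon$. If there is a last one, we do the same with $p'_n$.

A solution of \eqref{eq:glue} joins the passages described by $\Phi$ and those of Lemma \ref{lem:pass}, with matching positions and velocities. The latter passages contain no pericenter, since $\ddot r<0$ on them. So we obtain a solution of the REI3BP with itinerary $(a_n)$. By Lemma \ref{lem:sides}, the values $0$ and $-\varepsilon$ give parabolic and hyperbolic ends respectively.

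\begin{proof}[Proof of Theorem \ref{thm:symb}(i)]
Let $\Pi$ be the nearest point projection from $\R$ onto $I$, and let $\epsilon_M=\pm1$ be the sign of $M$ at the right endpoint of $I$. The map
\[
(x_n,x_n')_n\mapsto\Big(\Pi\big(x_n-\epsilon_M(\Phi_2(x_n,p_n)-p_n')\big),\ \Phi_1(x_n,p_n)\Big)_n
\]
sends the compact convex set $\prod_n(I\times I')$ continuously to itself. It has a fixed point by the Schauder--Tychonoff theorem. By the sign condition, no $x_n$ of this fixed point is an endpoint of $I$. Hence \eqref{eq:glue} holds. The bounds on $r$ follow from \eqref{eq:height}.
\end{proof}

\subsection{The conjugacy}

\begin{lem}\label{lem:cross}
There is $\lambda>0$ with the following property. Let $p,p'\ge0$, and let $h=\max(p,p')>0$ be small. If $k\ge3$, assume also that $\min(p,p')\le\lambda h$. Then the equation $\Phi_2(x,p)=p'$ has a unique solution $x=\Xi(p,p')$ in $I$. The function $\Xi$ is smooth and $|\nabla\Xi|\le Ch^{1/k-1}$.
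\end{lem}

\begin{proof}
A solution exists by the sign condition. If $k=1$, then $\partial_x\Phi_2$ is bounded away from zero and the rest is clear. Let $k\ge3$. For small $\lambda$, the bounds on $Q$ show that $|p'-pQ|$ is comparable to $h$ throughout $I$. So at any solution $|M(x)|$ is comparable to $h$, and $|M'(x)|$ is comparable to $h^{1-1/k}$. Since $\partial_x\Phi_2=M'+\OO(h)$, all solutions are simple, and $\partial_x\Phi_2$ has the same sign at all of them. Hence there is only one. The implicit function theorem gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symb}(ii) and (iii)]
Take $N$ large. Then take $N'>N$ such that $\sup\delta^a\le\lambda\inf\delta^N$ on $I'\times I'$ for all $a\ge N'$, which is possible by \eqref{eq:delta}. Let $(a_n)\in A$ or, if $k=1$, let $(a_n)$ be any sequence with $a_n\ge N$. At every point of $\prod_n(I\times I')$, all the pairs $(p_n,p_n')$ satisfy the hypotheses of Lemma \ref{lem:cross}. So \eqref{eq:glue} is the fixed point equation of
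\[
\mathcal F:(x_n,x'_n)_n\mapsto\Big(\Xi(p_n,p_n'),\ \Phi_1\big(\Xi(p_n,p_n'),p_n\big)\Big)_n .
\]
Let $h_n=\max(p_n,p_n')$. By \eqref{eq:delta}, the derivatives of $p_n$ and $p_n'$ are $\OO(h_n)$. By Lemma \ref{lem:cross}, those of the $n$th component of $\mathcal F$ are $\OO(h_n^{1/k})$. This component depends only on the sites $n-1$, $n$ and $n+1$. So for large $N$, $\mathcal F$ is a contraction of ratio $1/2$ in the supremum norm, and it has a unique fixed point.

Let $\chi(a)\in\varSigma$ be the pericenter with index $0$ of the resulting solution. Uniqueness gives $\psi^2\chi=\chi\sigma^2$, and $\psi\chi=\chi\sigma$ in the case $k=1$. If two sequences agree for $|n|\le L$, their fixed points differ by $\OO(2^{-L})$ at the sites $-1$ and $0$. Thus $\chi$ is continuous.

The map $\chi$ is injective, since $\chi(a)$ has itinerary $a$. Along these solutions all zeros of $\dot w$ are simple, and the pericenter times stay away from $2\pi\Z$. So each $a_n$ is locally constant on the image of $\chi$, and $\chi^{-1}$ is continuous. This proves (ii).

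For (iii), use the two sites $n=0,1$, with $a_1=N$ and $p_0=p_1'=0$. Again $\mathcal F$ is a contraction, and its fixed point is a homoclinic solution. A solution of the variational equation tangent to both manifolds satisfies the linearization of \eqref{eq:glue}. It therefore gives a vector fixed by $D\mathcal F$, which must be zero. So the variations of $x_0$ and $p_0$ vanish, and the solution of the variational equation is zero. The intersection is transverse.
\end{proof}

\begin{rem}
The Sitnikov problem with eccentricity $e\in(0,1)$ is \eqref{eq:cart} with $G=0$, $z=(1-e\cos E)/2$ and $t=E-e\sin E$. Here $0<m\le1$, $\dot m=\frac e2\sin E$, and $z\ge1/2$ on $[\pi,\pi+1]$. Sections \ref{sec:graphs}, \ref{sec:zero} and \ref{sec:horse} apply without change, with $a_n$ counting the times in $2\pi\Z$. So the conclusion of Theorem \ref{thm:main}(iii) holds for every $e\in(0,1)$, with no exceptional eccentricities; compare \cite[Chapter III]{Mos}.
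\end{rem}

\end{document}
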